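\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\factor}{\ensuremath{O(\log n/\log\log n)}}

\title{A Short Proof of an Integrality Gap Bound\\ for Asymmetric TSP Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Asymmetric Traveling Salesperson Path Problem (ATSPP) asks for a
shortest Hamiltonian path between two given points of an $n$-point
directed metric. Friggstad, Gupta, and Singh proved that its subtour
elimination LP has integrality gap $\factor$.

\medskip
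We give a short proof of their theorem. It quotes only the description of
the spanning tree polytope and basic facts about network flows. We view the
LP solution as the mean of an arbitrary random spanning tree, and use this
tree twice. Conditioning it on events of probability at least $1/2$ takes
care of the narrow $s$-$t$ cuts. Jensen's inequality, applied to the same
tree, shows that a tree minimizing an explicit polynomial is cheap and thin.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the Asymmetric Traveling Salesperson Path Problem (ATSPP)
consists of $n$ points, two of them named $s$ and $t$, and nonnegative
distances that obey the triangle inequality but may depend on the direction
of travel. We want a shortest Hamiltonian path from $s$ to $t$.

Asking for a Hamiltonian cycle instead gives Asymmetric TSP (ATSP).
Asadpour, Goemans, M\k{a}dry, Oveis Gharan, and Saberi~\cite{AGMOS} bounded
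the integrality gap of the subtour elimination LP for ATSP by $\factor$.
They find a \emph{thin} spanning tree, one that crosses no cut much more
than the LP solution does, and they balance its degrees with a flow.

Paths present a further obstacle. The LP solution may send almost no flow
backwards across an $s$-$t$ cut, and then it cannot pay to balance a tree
that crosses this \emph{narrow} cut twice in the forward direction.
Friggstad, Gupta, and Singh~\cite{FGS} overcame the obstacle and obtained
the same bound for ATSPP. We give a much shorter proof of their result. The
LP is written out in Section~\ref{sec:rounding}.

\begin{theorem}\label{thm:main}
The subtour elimination LP for ATSPP has integrality gap $\factor$. More
precisely, if $n\ge4$ and $x$ is a feasible solution of cost $c(x)$, then
some Hamiltonian $s$-$t$ path costs at most
\[
 \Bigl(5+\frac{56\ln n}{\ln\ln n}\Bigr)\,c(x).
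\]
\end{theorem}

Constant bounds are now known (see Section~\ref{sec:related}), by
considerably longer arguments. Our contribution is the proof, which takes
about two pages and assumes no result about ATSP or thin trees.

\subsection{Our Approach}
\label{sec:approach}

We keep the plan of~\cite{FGS}: find a cheap thin tree that crosses each
narrow cut once, and complete it to a walk. We obtain the tree differently,
working throughout with one random spanning tree $R$ whose mean is $x$.
Nothing is assumed about the correlations between the arcs of $R$.

The technical core of~\cite{FGS} is a reweighting of $x$ along the narrow
cuts. It is justified by an uncrossing argument, estimates of the flow
between consecutive cuts, approximate partition inequalities, and the
polytope of connected subgraphs. One observation replaces all of these:
$R$ crosses any three given narrow cuts once each with probability at least
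$1/2$. It follows that the narrow cuts are nested, and that conditioned
copies of $R$ can be spliced into a tree that crosses all of them once. The
splicing at most doubles the probability of each arc.

For thinness, \cite{FGS} combines a negatively correlated sampling scheme,
a Chernoff bound for such schemes, a theorem counting near-minimum cuts,
and a union bound over cut values. We instead minimize a polynomial with
one term for the cost and one term for each cut. A single exchange of arcs
shows that the minimum is attained at a tree. The minimum is small because
$\sum_U n^{-x(\partial(U))}$ is convex in $x$, and for a tree this sum is a
binomial expansion.

Several ingredients have a history. The fact that $R$ usually crosses a
given narrow cut once was exploited by An, Kleinberg, and
Shmoys~\cite{AKS} for symmetric TSP paths. Trees that cross every narrow
cut once were studied by Gao~\cite{Gao}. Our Lemma~\ref{lem:splice} is a
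variant of the main lemma of~\cite{FGS}, and it also follows from the
stronger theorem of Gottschalk and Vygen~\cite{GV} on reassembling trees
(see also~\cite{SSTZ}); we supply a direct proof by conditioning. The
exchange step is pipage rounding~\cite{AS,CVZ} applied to a concave
pessimistic estimator, as in Harvey and Olver~\cite{HO}. The convexity
estimate is a generating-function form of Karger's idea of counting cuts
through a tree packing~\cite{Karger}.

\subsection{Other Related Work}
\label{sec:related}

Before~\cite{FGS}, the gap for ATSPP was bounded by $O(\sqrt n)$ by
Nagarajan and Ravi~\cite{NR}, and by $O(\log n)$ by Friggstad,
Salavatipour, and Svitkina~\cite{FSS}. Later, K\"ohne, Traub, and
Vygen~\cite{KTV} showed that a gap of $\rho$ for ATSP implies a gap of at
most $4\rho-3$ for ATSPP. Together with~\cite{AGMOS}, this gives a second
proof of the $\factor$ bound. It needs the whole thin tree argument for
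ATSP, and in addition laminar dual solutions, a procedure for merging
walks, and a bound on the dual potentials of $s$ and $t$.

Combining~\cite{KTV} with the theorem of Svensson, Tarnawski, and
V\'egh~\cite{STV} gives a constant gap. Refinements of that framework have
lowered the constant to $17$~\cite{TV}, to $15$~\cite{Vygen}, and, in a
recent preprint, to less than $12.27$~\cite{HY}. A constant also follows
from the recently announced proof of the strong thin tree
conjecture~\cite{OAI} and a conditional theorem in~\cite{FGS}. Li's
reduction from ATSPP to ATSP~\cite{Li} concerns approximation ratios and
does not bound the integrality gap.

\subsection{Notation and Preliminaries}

Let $G=(V,A)$ be the complete digraph on the $n$ points, with arc costs
$c_a\ge0$. A \emph{cut} is a set $\emptyset\ne U\subsetneq V$. We write
$\partial^+(U)$, $\partial^-(U)$, and $A(U)$ for the arcs leaving, entering,
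and lying inside $U$, and put
$\partial(U)=\partial^+(U)\cup\partial^-(U)$. A subscript restricts to a set
of arcs, as in $\partial_T(U)=T\cap\partial(U)$. For $y\in\mathbb R^A$ and
$B\subseteq A$, let $y(B)=\sum_{a\in B}y_a$ and $c(y)=\sum_a c_ay_a$. We
identify sets of arcs with their characteristic vectors.

A \emph{tree} is a set of arcs that forms a spanning tree of $V$ when
directions are ignored; the arcs $uv$ and $vu$ count as parallel edges. A
tree $T$ \emph{crosses $U$ once} if $|\partial_T(U)|=1$. We use two textbook
theorems; see \cite[Chapters 50 and 11--12]{Schrijver}.

\begin{theorem}[Edmonds]\label{thm:edmonds}
A vector $y\in\mathbb R^A_{\ge0}$ is a convex combination of trees if and
only if $y(A)=n-1$ and $y(A(U))\le|U|-1$ for every nonempty $U\subseteq V$.
\end{theorem}

\begin{theorem}[Gale's theorem and flow integrality]\label{thm:flow}
Let $b\in\mathbb Z^V$ satisfy $b(V)=0$, and let $u\in\mathbb R^A_{\ge0}$. If
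$b(U)\le u(\partial^-(U))$ for every cut $U$, then there is a flow $f$ with
$0\le f\le u$ and net inflow $b_v$ at each vertex $v$. Consequently there
is a nonnegative integral flow, not necessarily bounded by $u$, with these
net inflows and cost at most $c(u)$.
\end{theorem}

\section{The Rounding Argument}
\label{sec:rounding}

The subtour elimination LP for ATSPP minimizes $c(x)$ over all
$x\in\mathbb R^A_{\ge0}$ satisfying
\begin{align}
 x(\partial^+(s))=x(\partial^-(t))&=1, \label{lp1}\\
 x(\partial^-(s))=x(\partial^+(t))&=0, \label{lp2}\\
 x(\partial^+(v))=x(\partial^-(v))&=1 &&\text{for all } v\in V\setminus\{s,t\},
   \label{lp3}\\
 x(\partial^+(U))&\ge1 &&\text{for all cuts } U \text{ with } s\in U.
   \label{lp4}
\end{align}
For $n\le3$ its only solution is a Hamiltonian path. So assume $n\ge4$, and
fix a feasible $x$. Summing the degree constraints over $U\subseteq V$ gives
\begin{equation}\label{eq:balance}
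 x(\partial^+(U))-x(\partial^-(U))=\sigma(U),
 \qquad\text{where }\ \sigma(U):=\mathbf 1[s\in U]-\mathbf 1[t\in U].
\end{equation}

\begin{claim}\label{claim:R}
There is a random tree $R$ with $\Pr[a\in R]=x_a$ for every arc $a$.
\end{claim}
\begin{proof}
We have $x(A(U))=\sum_{v\in U}x(\partial^-(v))-x(\partial^-(U))$. If
$s\in U$, the sum equals $|U|-1$; in particular $x(A)=n-1$. If $U$ is
nonempty and $s\notin U$, the sum equals $|U|$, and $x(\partial^-(U))\ge1$
by~\eqref{lp4}. Now apply Theorem~\ref{thm:edmonds}.
\end{proof}

\begin{definition}[Narrow cuts and good trees]
A cut $U$ is \emph{narrow} if $x(\partial^-(U))<1/12$. A tree is
\emph{good} if it lies in the support of $x$ and crosses every narrow cut
once.
\end{definition}

By~\eqref{lp4} and~\eqref{eq:balance}, a narrow cut $U$ contains $s$ but not
$t$, and $x(\partial(U))=1+2x(\partial^-(U))<7/6$. The following lemma is
all we need to know about narrow cuts.

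\begin{lemma}\label{lem:splice}
Some convex combination $z$ of good trees satisfies $z\le2x$.
\end{lemma}

We prove it next. In Section~\ref{sec:thin} we use $z$ to show that some
good tree is cheap and thin, and Section~\ref{sec:path} turns any such tree
into a path.

\subsection{Splicing Trees at Narrow Cuts}

\begin{proof}[Proof of Lemma~\ref{lem:splice}]
For a narrow cut $U$, the nonnegative integer $|\partial_R(U)|-1$ has mean
less than $1/6$. Hence:
\begin{equation}\tag{$*$}\label{eq:three}
 \text{given at most three narrow cuts, $R$ crosses each once with
 probability at least $1/2$.}
\end{equation}
Here the probability is that of the joint event. If a tree crosses a narrow
cut once, then the cut is the component of $s$ after deleting one arc of
the tree's $s$-$t$ path. Any two such components of the same tree are
nested. So by~\eqref{eq:three} the narrow cuts form a chain
$U_1\subset\dots\subset U_k$, and $U_1=\{s\}$ by~\eqref{lp2}. Put
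$U_0=\emptyset$ and $U_{k+1}=V$, and define the \emph{layers}
$L_i=U_i\setminus U_{i-1}$ for $1\le i\le k+1$.

For $1\le i\le k$, let $R_i$ be an independent copy of $R$ conditioned on
crossing once each narrow cut among $U_{i-1},U_i,U_{i+1}$. The sets
$U_{i+1}$, $V\setminus U_i$, and $V\setminus U_{i-1}$ induce subtrees of
$R_i$. Subtrees of a tree intersect in subtrees, so
\[
 L_{i+1}=U_{i+1}\setminus U_i
 \qquad\text{and}\qquad
 L_i\cup L_{i+1}=U_{i+1}\setminus U_{i-1}
\]
induce subtrees too. Thus $R_i$ contains a spanning tree of $L_{i+1}$ and
an arc between $L_i$ and $L_{i+1}$. This arc is unique because $R_i$
crosses $U_i$ once.

Let $A_i$ consist of the arcs inside $L_{i+1}$ and the arcs between $L_i$
and $L_{i+1}$, and let $S=\bigcup_{i=1}^k(R_i\cap A_i)$. Since $L_1=\{s\}$,
the set $S$ consists of a spanning tree of each layer and one arc between
each two consecutive layers. It is therefore a good tree. The sets $A_i$
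are disjoint, so for $a\in A_i$, statement~\eqref{eq:three} gives
\[
 \Pr[a\in S]=\Pr[a\in R_i]\le2\Pr[a\in R]=2x_a .
\]
No other arc appears in $S$. Take $z=\E[S]$.
\end{proof}

\section{From a Tree to an $s$-$t$ Path}
\label{sec:path}

\subsection{Choosing a Tree}

Call a tree $T$ \emph{$\alpha$-thin} if
$|\partial_T(U)|\le\alpha\,x(\partial(U))$ for every cut $U$. Directions
play no role in this definition, nor in that of a good tree. The next lemma
is proved in Section~\ref{sec:thin}.

\begin{lemma}\label{lem:thin}
There is a good tree $T$ with $c(T)\le4c(x)$ that is $\alpha$-thin for
$\alpha=4\ln n/\ln\ln n$.
\end{lemma}

\subsection{Completing the Tree to a Walk}

This step is the flow argument of~\cite{AGMOS,FGS}, arranged so that there
are only two cases.

\begin{theorem}\label{thm:augment}
If $T$ is a good $\alpha$-thin tree, then some Hamiltonian $s$-$t$ path
costs at most $c(T)+(14\alpha+1)\,c(x)$.
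\end{theorem}
\begin{proof}
Set $b_v=|\partial^+_T(v)|-|\partial^-_T(v)|-\sigma(\{v\})$. Then $b(V)=0$,
and every cut $U$ satisfies
\[
 b(U)=|\partial^+_T(U)|-|\partial^-_T(U)|-\sigma(U)
 \le|\partial_T(U)|-\sigma(U).
\]
If $U$ is narrow, the right side is $1-1=0$. Otherwise
$1\le12\,x(\partial^-(U))$, and~\eqref{eq:balance} gives
\[
 x(\partial(U))\le2x(\partial^-(U))+1\le14\,x(\partial^-(U))
 \qquad\text{and}\qquad
 -\sigma(U)\le x(\partial^-(U)).
\]
In both cases $b(U)\le(14\alpha+1)\,x(\partial^-(U))$.

Theorem~\ref{thm:flow} now gives an integral flow $f\ge0$ with net inflows
$b$ and cost at most $(14\alpha+1)c(x)$. The multigraph $T+f$ is connected
and spanning, and its outdegree minus indegree is $1$ at $s$, $-1$ at $t$,
and $0$ elsewhere. It therefore has an Euler trail from $s$ to $t$. Keep
the two ends of the trail and one visit to each other vertex. By the
triangle inequality, the resulting Hamiltonian path costs at most
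$c(T)+c(f)$.
\end{proof}

Applying Theorem~\ref{thm:augment} to the tree of Lemma~\ref{lem:thin}
gives a path of cost at most $(5+14\alpha)c(x)$, which is
Theorem~\ref{thm:main}.

\section{Establishing Thinness}
\label{sec:thin}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $P$ be the convex hull of the good trees, and let $\lambda=\ln n>1$.
For $y\in P$ define
\[
 \Phi(y)=\frac{c(y)}{c(x)}
 +\sum_{U}n^{-3x(\partial(U))}\prod_{a\in\partial(U)}\bigl(1+(\lambda-1)y_a\bigr).
\]
Sums over $U$ range over the nonempty subsets of $V\setminus\{s\}$. (If
$c(x)=0$, then every good tree has cost zero, and we omit the first term.)

\paragraph{The minimum is less than $4$.}
Given a tree, a set $U\subseteq V\setminus\{s\}$ is determined by the tree
arcs that cross it: a vertex lies in $U$ exactly when its tree path to $s$
uses an odd number of them. Since $x(\partial(U))=\E|\partial_R(U)|$,
Jensen's inequality gives
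\[
 \sum_U n^{-x(\partial(U))}
 \le\E\sum_U n^{-|\partial_R(U)|}
 \le\E\sum_{\emptyset\ne F\subseteq R}n^{-|F|}
 =\Bigl(1+\frac1n\Bigr)^{n-1}-1<2 .
\]
The point $z\in P$ from Lemma~\ref{lem:splice} has
$1+(\lambda-1)z_a\le e^{\lambda z_a}\le n^{2x_a}$. Hence
$\Phi(z)\le2+\sum_Un^{-x(\partial(U))}<4$.

\paragraph{The minimum is attained at a good tree.}
Among the minimizers of $\Phi$ on $P$, choose $y$ of largest Euclidean
norm. Suppose $y$ is not a good tree. Then it is a convex combination of
good trees in which two different trees $T_1,T_2$ have weight at least
some $\varepsilon>0$.

Pick $a\in T_1\setminus T_2$. The path in $T_2$ between the ends of $a$
contains an arc $a'$ joining the two components of $T_1-a$. Both
$T_1-a+a'$ and $T_2-a'+a$ are trees. Together they have exactly two arcs
across each narrow cut, and each has at least one, so both are good. Thus
$y\pm\varepsilon d\in P$, where $d$ is $1$ on $a'$, $-1$ on $a$, and $0$
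elsewhere.

Along the line through $y$ in direction $d$, each term of $\Phi$ is affine,
except for the terms with $a,a'\in\partial(U)$. Each of those is a positive
constant times the product of an increasing and a decreasing affine
function, and is therefore concave. So
$\Phi(y+\varepsilon d)+\Phi(y-\varepsilon d)\le2\Phi(y)$, and both points
$y\pm\varepsilon d$ are minimizers. One of them has larger norm than $y$,
a contradiction.

\paragraph{This tree is cheap and thin.}
We have found a good tree $T$ with $\Phi(T)<4$. All terms of $\Phi$ are
nonnegative, so each is less than $4$. The first term gives
$c(T)\le4c(x)$. The term of $U$ gives
\[
 \lambda^{|\partial_T(U)|}\le4\,n^{3x(\partial(U))}\le n^{4x(\partial(U))},
\]
because $n\ge4$ and $x(\partial(U))=\E|\partial_R(U)|\ge1$. Taking
logarithms yields $|\partial_T(U)|\le\alpha\,x(\partial(U))$. Since
$\partial(U)=\partial(V\setminus U)$, this covers every cut.
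\end{proof}

\begin{remark}[Finding the path]
Theorem~\ref{thm:main} is now proved. As in~\cite{FGS}, a path can also be
found in randomized polynomial time. A distribution for $R$ with
polynomially many trees can be computed in polynomial
time~\cite[Chapter 51]{Schrijver}. By~\eqref{eq:three}, every narrow cut
arises by deleting one arc from one of these trees, so we can compute the
layers and $z$. Randomized pipage rounding returns, in polynomial time, a
tree $T$ with $\E[T]=z$ and $\E[g(T)]\le g(z)$ for every function $g$ on
the spanning tree polytope that is concave in all directions $d$ as
above~\cite{HO}. The first property forces $T$ to be good. The second gives
$\Phi(T)\le8$ with probability at least $1/2$, which changes only the
constants. One minimum-cost flow computation then produces the path. The
algorithm never evaluates $\Phi$.
\end{remark}

\section{Conclusion}

The $\factor$ bound for ATSPP follows from writing the LP solution as an
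average of spanning trees, together with one conditioning, one exchange of
arcs, and one flow. The narrow cuts cost only a constant factor, and all
dependence on $n$ comes from Lemma~\ref{lem:thin}. It would be interesting
to find a comparably short proof that the gap is bounded by a constant.

\end{document}
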